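# The swap Markov chain mixes rapidly on all degree sequences with edge weights and biclique-free forbidden edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** The swap (switch) Markov chain is the standard tool for sampling graphs with prescribed degrees. In 2026 it was proved to mix rapidly on every bipartite degree sequence, and the same was announced for simple graphs. Both results concern the uniform distribution without forbidden edges. We remove both restrictions. Let the forbidden edges form a graph containing no $K_{t,t}$, and give the other vertex pairs arbitrary weights in $[1,R]$. Then, for **every** simple, bipartite or directed degree sequence on $n$ vertices, the Metropolis chain with swaps of length $O(t)$ mixes in time $(nR)^{O(t^4)}$. If nothing is forbidden, the classical swaps suffice.

The hypothesis is best possible among subgraph-closed classes of forbidden graphs: on such a class, swaps of bounded length mix rapidly if and only if they are always irreducible, and this happens if and only if some biclique is excluded. The proof is elementary. It uses canonical paths whose encodings stay within bounded Hamming distance of a realization, even when the degree sequence is not stable.

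## 1. Introduction and history

Null models for networks and for binary tables are usually produced by drawing a random graph with the observed degrees. The most common method repeats a **swap**: two edges $ac,bd$ are replaced by two non-edges $ad,bc$. Kannan, Tetali and Vempala [18] initiated the analysis of this Markov chain. The KTV conjecture asserts that it is **rapidly mixing**, that is, mixes in polynomial time, on all degree sequences.

Applications often require two further features. Some vertex pairs are **forbidden**, because they are structural zeros or their status is fixed in advance. This is the restricted degree sequence problem of [7]. Directed graphs are its simplest case, since they are bipartite graphs avoiding a perfect matching. Moreover, the pairs may carry **weights** that express covariates such as distance [10, 15]. The following theorem collects the earlier results closest to ours.

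**Theorem 1.1.** *The swap Markov chain with uniform stationary distribution is rapidly mixing on the following degree sequences:*

- (A) *regular simple [3] and regular directed [12] sequences;*
- (B) *half-regular bipartite sequences [20], also when a matching and a star are forbidden [7];*
- (C) *sequences satisfying suitable inequalities on their extreme degrees [8, 9, 13];*
- (D) *strongly stable sequences [1] and, more generally, P-stable families [5];*
- (E) *all bipartite sequences (Fu, Qin and Wang [11]).*

The analogue of (E) for simple graphs was announced by OpenAI [21].

Results (A)–(D) use canonical paths. Their **critical lemma** states that the auxiliary matrix $M_X+M_Y-M_Z$ is close to a realization, or at least that there are few such matrices. This is where the assumptions on the degrees enter; for example, it is the role of the inequalities of Erdős, Mezei and Miklós [9]. Result (E) is proved by a spectral argument for the unweighted, unrestricted model.

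We show that, with suitably chosen paths, the critical lemma holds for all degree sequences. The resulting proof is not disturbed by weights or by a large family of forbidden graphs.

A **swap of length $h$** exchanges edges and non-edges along an alternating closed trail of $h$ non-forbidden pairs. The classical swap has length 4. Given weights $w$, our target distribution is
$$\pi(G)\propto w(G)=\prod_{e\in G}w_e ,$$
and $\mathfrak M_h$ denotes the lazy Metropolis chain that proposes swaps of length at most $h$. (For details see Section 2.)

**Theorem 1.2.** *There is an absolute constant $c$ with the following property. Consider simple or bipartite graphs on $n$ vertices. Suppose that the forbidden graph $\mathcal F$ contains no $K_{t,t}$ as a subgraph and that all weights lie in $[1,R]$. Then, for every degree sequence that has a realization avoiding $\mathcal F$, the mixing time of $\mathfrak M_{12t}$ satisfies*
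$$\tau(\varepsilon)\le (nR)^{ct^4}\log(2/\varepsilon).$$
*If $\mathcal F$ is empty, the same holds for the classical chain $\mathfrak M_4$. For directed graphs with no forbidden arcs other than loops, classical swaps and reversals of directed triangles suffice.*

Thus $\mathcal F$ may be any graph of bounded degree, any planar graph, or any graph without 4-cycles. For every $\alpha>0$, it may have more than $n^{2-\alpha}$ edges, with $t$ depending only on $\alpha$. The weights may vary by any polynomial factor. To our knowledge, the weighted statement is new even when $\mathcal F$ is empty.

Our second result says that, for subgraph-closed classes, irreducibility is the only obstacle to rapid mixing.

**Theorem 1.3.** *Let $\mathcal C$ be a class of graphs closed under taking subgraphs. In both the simple and the bipartite model, the following are equivalent.*

1. *$K_{t,t}\notin\mathcal C$ for some $t$.*
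2. *For some $h$, the chain $\mathfrak M_h$ is irreducible for all $\mathcal F\in\mathcal C$ and all realizable degree sequences.*
3. *For some $h$, the chain $\mathfrak M_h$ mixes in time polynomial in $n$ and $R$ for all $\mathcal F\in\mathcal C$, all realizable degree sequences and all weights in $[1,R]$.*

The earlier paths sweep an alternating cycle from a fixed vertex. Ours move both ends of the processed segment, forwards and backwards, keeping them at the same *level*. The mountain climbing lemma [23] guarantees that this can be done.

Mountain climbing was introduced into the study of swap chains by Dyer, Jerrum and Müller [4], for perfect matchings of monotone graphs, where the height comes from the host graph. Amanatidis and Kleer [1] used it to control an edge count. The new ingredient here is a level function determined by the degree sequence (Lemma 4.1). The pairings and encodings of Section 3 follow [18, 3, 20], and the passage through near-realizations is in the spirit of [1].

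## 2. Definitions and useful facts

Let $V$ be a set of $n\ge2$ vertices. In the **simple model** every pair of distinct vertices is a potential edge. In the **bipartite model** $V=V_1\uplus V_2$, and the potential edges join $V_1$ to $V_2$. The forbidden graph $\mathcal F$ is a set of potential edges, and the remaining potential edges are the **chords**. From now on $\mathcal F$ contains no $K_{t,t}$, unless stated otherwise.

Graphs are identified with sets of chords, and the **distance** of two graphs is $|G\triangle G'|$. A **realization** is a graph with the prescribed degree sequence $\mathbf d$. The set $\mathbb G$ of realizations is assumed to be nonempty. A **near-realization** is a graph whose degree sequence is within $\ell_1$-distance 2 of $\mathbf d$. Directed graphs are treated in the bipartite model, with the loops added to $\mathcal F$. Adding a matching to a $K_{t,t}$-free graph leaves it $K_{2t,2t}$-free.

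It is convenient to turn alternating trails into directed ones. In the simple model each vertex $v$ has two **nodes**, $v^+$ and $v^-$. In the bipartite model we keep only $v^+$ for $v\in V_1$ and only $v^-$ for $v\in V_2$. A pair $\{u^+,v^-\}$ is a **link** if $uv$ is a chord. So a chord has two links in the simple model and one in the bipartite model.

A graph $G$ defines an orientation $\vec G$ of the links:
$$u^+\to v^-\ \text{ if } uv\in G,\qquad\qquad v^-\to u^+\ \text{ if } uv\notin G .$$
All walks in $\vec G$ are directed. A **path** repeats no node, and a **trail** repeats no chord. To **flip** a trail is to change the status of its chords, which reverses their links.

Put $\chi(v^\pm)=\pm\mathbf e_v$. Flipping a trail from $x$ to $y$ changes the degree sequence by $\chi(y)-\chi(x)$. Flipping a closed trail is a swap.

In the simple model, write $\bar x$ for the other node of the vertex of $x$. If $x\to y$ is an arc, then $\bar y\to\bar x$ is also an arc, and it belongs to the same chord.

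A family $\mathcal S$ of swaps is **complete** if the following holds: whenever two realizations differ only inside a vertex set $W$, they are connected by swaps from $\mathcal S$ lying inside $W$.

**Lemma 2.1.** *The following families are complete:*

- (a) *the swaps of length 4, if $\mathcal F$ is empty;*
- (b) *the swaps of length 4 together with the swaps of length 6 whose three diagonals are forbidden, in the bipartite model with $\mathcal F$ a matching;*
- (c) *the swaps of length at most $12t$.*

*Proof.* Part (a) is the classical connectivity theorem [14, 16, 22], applied to the subgraphs induced on $W$.

For (b) and (c), recall that the symmetric difference of two realizations splits into alternating closed trails. So it suffices to flip one closed trail $C$, of length $2k$, within its own vertex set. We use induction on $k$.

If $C$ repeats a node, it splits into two shorter closed trails. Suppose next that two nodes of $C$ are joined by a link whose chord is not on $C$. This link and one of the two parts of $C$ form a shorter closed trail. After flipping it, the reversed link and the other part form another shorter closed trail. The two flips together flip exactly $C$.

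Assume that neither reduction applies. In case (b) all diagonals of $C$ are forbidden, so $k\le3$. In case (c), choose $t$ plus nodes of $C$, assuming $k\geq t$. Every vertex lies on at most four chords of $C$. Hence at most $5t$ minus nodes of $C$ belong to a chosen vertex or to a neighbour of one along $C$. If $k\ge6t$, then $t$ other minus nodes remain, and we obtain a $K_{t,t}$ in $\mathcal F$. Therefore $k<6t$. ∎

The swaps of length 6 in (b) are the reversals of directed triangles, as in [7].

**Lemma 2.2.** *Let $A$ be a set of at least $t$ plus nodes and $B$ a set of at least $4t$ minus nodes. There are at least $|A||B|/(4t)$ links between $A$ and $B$.*

*Proof.* Fix $t$ nodes of $A$. At most $t$ nodes of $B$ share a vertex with one of them. Fewer than $t$ of the other nodes of $B$ are linked to none of them. So the fixed nodes meet at least $|B|-2t\ge|B|/2$ links to $B$. Finally, $A$ contains at least $|A|/(2t)$ disjoint $t$-sets. ∎

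One step of $\mathfrak M_h$ from the state $G$ is as follows.

- With probability $1/2$, stay at $G$.
- Otherwise choose an even $k\in[4,h]$ uniformly, and then a uniform sequence of $k$ vertices. If this cyclic sequence traces an alternating closed trail of chords, let $G'$ be the result of flipping it, and move to $G'$ with probability $\min\{1,w(G')/w(G)\}$. In all other cases stay at $G$.

More generally, we call a transition matrix $P$ on $\mathbb G$ a **swap chain of rate $p$** if it is lazy, reversible with respect to $\pi$, and there is a complete family $\mathcal S$ such that
$$\pi(G)P(G,G')\ge p\,\min\{\pi(G),\pi(G')\}\tag{2.1}$$
whenever $G$ and $G'$ differ by a swap from $\mathcal S$. If the swaps of length at most $h$ form a complete family, then $\mathfrak M_h$ has rate $1/(hn^h)$. The usual variants of the chains in Lemma 2.1(a) and (b) also have inverse polynomial rate.

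The Dirichlet form of $P$ is
$$\mathcal E(f)=\frac12\sum_{G,G'}\pi(G)P(G,G')\bigl(f(G)-f(G')\bigr)^2 .$$
If $\operatorname{Var}_\pi f\le\Lambda\,\mathcal E(f)$ for all $f$, then the total variation mixing time satisfies
$$\tau(\varepsilon)\le\Big\lceil\Lambda\log\frac1{\varepsilon\,\pi_{\min}}\Big\rceil,\qquad\text{where }\ \pi_{\min}\ge(2R)^{-n^2};\tag{2.2}$$
see [19, Chapters 12 and 13].

## 3. The general properties of the swap Markov chain on restricted degree sequences

Let $C=(x_0,\dots,x_{k-1})$ be a closed trail, with positions taken modulo $k$. For distinct positions $a,b$, the **segment** $C[a,b]$ is the part of $C$ that leads from position $a$ forward to position $b$. We identify it with its set of chords. The empty set and $C$ also count as segments.

This section reduces rapid mixing to the following condition, in which $L\geq1$ is an integer.

> $(\Omega)$ Let $X,Y\in\mathbb G$, and let $C$ be a closed trail of $\vec X$ whose chords lie in $X\triangle Y$. Then there are segments $\emptyset=I_0,I_1,\dots,I_m=C$, with $m\le3|C|^2$ and $|I_j\triangle I_{j+1}|\le2$, such that all the graphs $X\triangle I_j$ and $Y\triangle I_j$ are within distance $L$ of $\mathbb G$.

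**Theorem 3.1.** *Assume $(\Omega)$, and put $M=\binom{2L+2}{2}$. Every swap chain of rate $p$ satisfies*
$$\operatorname{Var}_\pi f\le 3p^{-1}n^{6L+12}R^{2L}(8R)^{M}\,\mathcal E(f).$$

*Proof.* For every graph $Z$ within distance $L$ of $\mathbb G$, fix a nearest realization $Z^*$.

**The paths.** Let $X\ne Y$ be realizations and put $\nabla=X\triangle Y$. A **pairing** $\psi$ matches, at every vertex, the incident chords of $X\setminus Y$ with those of $Y\setminus X$. The number of pairings is
$$\Psi(\nabla)=\prod_v\bigl(d_\nabla(v)/2\bigr)!\,.$$
A pairing splits $\nabla$ into alternating closed trails $C_1,\dots,C_s$. We order them by their smallest chords, in a fixed order of all chords.

The realizations $H_i=X\triangle C_1\triangle\cdots\triangle C_i$ are the **milestones**. Apply $(\Omega)$ to $H_{i-1}$, the realization $H_{i-1}\triangle\nabla$, and the trail $C_i$. Concatenate the resulting sequences and erase loops. We obtain distinct graphs
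$$X=Z_0,Z_1,\dots,Z_m=Y,\qquad m\le n^4,$$
in which consecutive members have distance at most 2. Each member has the form $Z=H_{i-1}\triangle I$, where $I$ is a segment of $C_i$.

The **encoding** of $Z$ is $\widehat Z=Z\triangle\nabla$. Its adjacency matrix is $M_X+M_Y-M_Z$. By $(\Omega)$, both $Z$ and $\widehat Z$ are within distance $L$ of $\mathbb G$. Since $w(X)w(Y)=w(Z)w(\widehat Z)$, we get
$$\pi(X)\pi(Y)\le R^{2L}\,\pi(Z^*)\,\pi(\widehat Z^*).\tag{3.1}$$

**Decoding.** Fix $(Z,\widehat Z)$. This determines $\nabla=Z\triangle\widehat Z$. We claim that at most $3n^6\Psi(\nabla)$ triples $(X,Y,\psi)$ pass through $Z$ with encoding $\widehat Z$.

Regard $\psi$ as a partition into pairs of the chords of $\nabla$ at each vertex. This information determines $C_1,\dots,C_s$. Call a pair *exceptional* if both of its chords lie in $Z$ or both lie in $\widehat Z$.

If $Z$ is a milestone, no pair is exceptional. There are at most $\Psi(\nabla)$ choices for $\psi$ and at most $n^2$ for the index of the milestone.

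Otherwise exactly two pairs are exceptional, namely those at the ends of $I$. There are at most $n^6$ choices for them. The other pairs match chords of $Z$ with chords of $\widehat Z$, which can be done in at most $\Psi(\nabla)$ ways. The exceptional pairs identify $C_i$ and cut it into two segments, one of which is $I$.

In both cases these data recover $X$, and then $Y=X\triangle\nabla$. The claim follows.

**Summation.** For $G\in\mathbb G$ put
$$\Gamma(G)=\sum_{G'\in\mathbb G:\ |G\triangle G'|\le2L+2}\bigl(f(G)-f(G')\bigr)^2 .$$
By the Cauchy–Schwarz inequality along $Z_0^*,\dots,Z_m^*$,
$$\bigl(f(X)-f(Y)\bigr)^2\le n^4\sum_j\Gamma(Z_j^*).$$
Average this over $\psi$, multiply by $\frac12\pi(X)\pi(Y)$, and sum over $X,Y$. Each realization equals $Z^*$ for at most $n^{2L}$ graphs $Z$. So (3.1) and the claim give
$$\operatorname{Var}_\pi f\le\tfrac32\,n^{4L+10}R^{2L}\sum_G\pi(G)\Gamma(G).\tag{3.2}$$

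It remains to replace the steps counted by $\Gamma$ with swaps. Two realizations $G,G'$ at distance at most $2L+2$ differ inside a set $W$ of at most $2L+2$ vertices, since $G\triangle G'$ has no vertex of degree one. By completeness, they are joined by at most $2^M$ swaps from $\mathcal S$ inside $W$. Every intermediate realization has probability at least $R^{-M}\pi(G)$.

A given transition is used by at most $n^{2L+2}4^M$ pairs $(G,G')$: choose $W$, and then the two graphs inside $W$. The Cauchy–Schwarz inequality and (2.1) yield
$$\sum_G\pi(G)\Gamma(G)\le 2p^{-1}n^{2L+2}(8R)^M\,\mathcal E(f).$$
Together with (3.2), this proves the theorem. ∎

## 4. The construction of the sequences between consecutive milestones

Our critical lemma is the following statement. It is proved in Sections 5 and 6.

**Lemma 4.1.** *Put $L_0=5\cdot10^4t^2$. Every closed trail $C$ admits a real-valued **level function** $\lambda$ on its positions with the following property. Let $X$ be any realization for which $C$ is a closed trail of $\vec X$, and let $a\neq b$ be positions with $\lambda(b)\ge\lambda(a)$. Then $X\triangle C[a,b]$ is within distance $L_0$ of $\mathbb G$.*

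For bipartite graphs without forbidden edges the lemma is easy, and this case shows the idea. At a position in $V_1$, let $\lambda$ be the prescribed degree of the vertex. Suppose that positions $a$ and $b$ carry distinct vertices $u,u'\in V_1$ with $d(u')\ge d(u)$. In $X\triangle C[a,b]$, the vertex $u'$ has degree $d(u')+1$ and $u$ has degree $d(u)-1$. So some vertex is adjacent to $u'$ but not to $u$, and two changes produce a realization. Giving each position in $V_2$ the level of the next position proves the lemma with $L_0=4$.

The inequality $\lambda(b)\ge\lambda(a)$ repairs the current graph, and the opposite inequality repairs its encoding. We shall walk along the border between the two cases.

**Lemma 4.2.** *Condition $(\Omega)$ holds with $L=L_0+2$.*

*Proof.* Let $X,Y,C$ be as in $(\Omega)$, and let $k=|C|$. The realization $Y\triangle C$ agrees with $X$ on $C$, and
$$Y\triangle C[a,b]=(Y\triangle C)\triangle C[b,a].$$
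Hence Lemma 4.1 has two consequences:

- if $\lambda(b)\ge\lambda(a)$, then $X\triangle C[a,b]$ is within distance $L_0$ of $\mathbb G$;
- if $\lambda(a)\ge\lambda(b)$, then $Y\triangle C[a,b]$ is within distance $L_0$ of $\mathbb G$.

Break ties so that $\lambda$ is injective. Number the positions so that its minimum is at $0$ and its maximum is at $s$, where $0<s<k$. Consider the integer points of the rectangle
$$s-k\le a\le0,\qquad 0\le b\le s .$$
The point $(a,b)$ represents the segment formed by the $b-a$ arcs from $a$ to $b$. The corners $(0,0)$ and $(s-k,s)$ represent $\emptyset$ and $C$, and we colour them red. Any other point is red if $\lambda(b)>\lambda(a)$, and blue otherwise.

The sides $a=0$ and $b=s$ are red, and the rest of the boundary is blue. So exactly two unit edges of the boundary have ends of different colours. One of them contains $(0,0)$ and the other contains $(s-k,s)$.

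Divide every unit square into two triangles. Each triangle has zero or two bichromatic edges. Start at the first bichromatic boundary edge, and leave each triangle through its other bichromatic edge. This walk never repeats an edge, so it ends at the second bichromatic boundary edge. It crosses at most $3k^2$ edges.

Let $I_0,\dots,I_m$ be the segments represented by the red ends of the crossed edges. They lead from $\emptyset$ to $C$, and consecutive ones differ in at most two chords. Since $I_j$ is red, $X\triangle I_j$ is within distance $L_0$ of $\mathbb G$. Since $I_j$ differs in at most two chords from a blue segment, $Y\triangle I_j$ is within distance $L_0+2$ of $\mathbb G$. ∎

*Proof of Theorem 1.2.* By Lemma 4.2, Theorem 3.1 applies with $L=O(t^2)$, so $M=O(t^4)$. By Lemma 2.1, each chain in the statement is a swap chain of rate at least $n^{-O(t)}$. Now use (2.2). ∎

## 5. The analysis of near-realizations: levels

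When edges are forbidden, degrees no longer serve as levels, since a vertex may have very few chords. We therefore assign levels to large sets of nodes. Fix
$$r=16t,\qquad K=10^4t^2,\qquad q=70tK,$$
and note that
$$64t(q+1)\le K^2.\tag{5.1}$$

For a set $E$ of chords, $\vec G-E$ is obtained by deleting the links of these chords. For a set $S$ of nodes, let $B(S;G,E)$ be the set of minus nodes that can be reached from $S$ by a walk of length at most $r$ in $\vec G-E$. Walks of length zero are allowed. The **level** of $S$ is
$$\beta(S)=\min\bigl\{|B(S;G,E)|\ :\ G\text{ is a near-realization},\ |E|\le q\bigr\}.$$
It depends only on $S$, $\mathbf d$ and $\mathcal F$.

**Lemma 5.1.** *Let $S$ and $T$ be sets of nodes, where $T$ has at least $K$ nodes of each sign. Suppose that $\beta(S)\ge\beta(T)$. Then, for every near-realization $G$ and every set $E$ of at most $q$ chords, $\vec G-E$ contains a walk of length at most $2r$ from $S$ to $T$.*

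*Proof.* Suppose that there is no such walk for some $G$ and $E$. Let $G',E'$ attain $\beta(T)$, and put
$$B=B(S;G,E),\qquad B'=B(T;G',E'),\qquad m=|B\setminus B'| .$$
We show that $|B'\setminus B|>m$. This gives $\beta(T)=|B'|>|B|\ge\beta(S)$, a contradiction.

Let $D$ consist of the arcs of $\vec G'$ whose chords lie in $G\triangle G'$. At any node, the out-degree minus the in-degree in $D$ equals the difference of the out-degrees in $\vec G'$ and $\vec G$. Both graphs are near-realizations, so these differences have total absolute value at most 8.

Let $D_0$ be obtained from $D$ by deleting the links of $E\cup E'$. At most $4q$ arcs are deleted. A walk in $D_0$ is a walk in $\vec G'-E'$, and its reverse is a walk in $\vec G-E$. Since there is no short walk from $S$ to $T$, we obtain:

> $(*)$ Every minus node reachable from $T$ in at most $r$ steps of $D_0$ lies in $B'\setminus B$.

In particular $|B'\setminus B|\ge K$, so we may assume that $m\ge K$.

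Put $T_0=T$. For $0\le i<8t$, define two sets.

- $T_i'$ is obtained from $T_i$ by adding the $D_0$-out-neighbours of its minus nodes.
- $T_{i+1}$ is obtained from $T_i'$ by adding the $D_0$-out-neighbours of its plus nodes.

The nodes of $T_i'$ are within $2i+1\le r-1$ steps of $T$ in $D_0$. Let $A_i$ be the set of plus nodes of $T_i'$. Then $|A_i|\ge K$.

Consider a link between $x\in A_i$ and $y\in B\setminus B'$ whose chord is not in $E\cup E'$.

- In $\vec G$ it is oriented $x\to y$. Otherwise we could walk in $\vec G-E$ from $S$ to $y$, then to $x$, and then to $T$, in at most $2r$ steps.
- In $\vec G'$ it is oriented $y\to x$. Otherwise $y$ would belong to $B'$.

So this link is an arc of $D$. It enters $T_i'$, because $y\notin T_i'$ by $(*)$. By Lemma 2.2, at least $|A_i|m/(4t)-4q$ arcs of $D$ enter $T_i'$. As $D$ is balanced up to a total error of 8, at least
$$\frac{|A_i|\,m}{4t}-8q-8$$
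arcs of $D_0$ leave $T_i'$.

By construction, all these arcs go from $A_i$ to $T_{i+1}\setminus T_i'$, and a node receives at most $|A_i|$ of them. Using (5.1) and $m\ge K$, the number of minus nodes added in this round is at least
$$\frac m{4t}-\frac{8(q+1)}{K}\ \ge\ \frac m{8t}.$$
After $8t$ rounds we have found at least $K+m$ minus nodes, all within $r$ steps of $T$ in $D_0$. By $(*)$, we get $|B'\setminus B|>m$, as required. ∎

## 6. The analysis of the segments: proof of the critical lemma

In the bipartite model every path is a trail. In the simple model a path may use both links of a chord, and then it cannot be flipped. The freedom to delete chords in Lemma 5.1 lets us overcome this difficulty.

**Lemma 6.1.** *Let $G$ be a near-realization. Let $P$ and $Q$ be paths in $\vec G$ with $2K$ nodes each, which are trails and have no chord in common. Suppose that $P$ starts at $x$, that $Q$ ends at $y$, and that their node sets $S$ and $T$ satisfy $\beta(S)\ge\beta(T)$. Then $\vec G$ contains a trail from $x$ to $y$ of length at most $5K$.*

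*Proof.* It suffices to find a trail of length at most $4r+1$ from $S$ to $T$ that avoids the chords of $P$ and $Q$. We can then add an initial part of $P$ and a final part of $Q$.

Apply Lemma 5.1 repeatedly, each time deleting the chords of $P$, of $Q$ and of the walks found so far. Since $4K+2K\cdot2r\le q$, we obtain paths
$$W_1,\dots,W_K,\ W_1',\dots,W_K'$$
from $S$ to $T$, each of length at most $2r$. No two of them share a chord, and they avoid the chords of $P$ and $Q$. If one of them is a trail, we are done. This settles the bipartite model, so assume that we are in the simple model and that none of them is a trail.

Consider the longest initial part of $W_i$ that is a trail, and let $z$ be its last node. The next arc $z\to z'$ repeats a chord. A path repeats no arc, so the arc $\bar z'\to\bar z$ occurred earlier. Thus this initial part ends with a nonempty trail $J_i$ from $\bar z$ to $z$.

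Reversing the order of the nodes of $J_i$ and changing all signs gives a second trail from $\bar z$ to $z$ on the same chords. Therefore, for every vertex $u$ of $J_i$, **both** nodes $u^+$ and $u^-$ can be reached from $S$ by trails using only chords of $W_i$.

Let $U$ be the set of vertices of $J_1,\dots,J_K$. These trails are nonempty and have no chords in common, so $|U|\ge\sqrt K=100t$. For each $u\in U$, fix a path $W(u)$ among the $W_i$ that has the property just described.

Apply the same argument to the final parts of the paths $W_j'$. It gives a set $U'$ of at least $100t$ vertices and, for every $u'\in U'$, a path $W'(u')$ among the $W_j'$. Both nodes of $u'$ can reach $T$ by trails using only chords of $W'(u')$.

If $u\in U\cap U'$, we join a trail from $S$ to $u^+$ with a trail from $u^+$ to $T$, and we are done.

Otherwise Lemma 2.2 gives at least $25\max\{|U|,|U'|\}$ chords $uu'$ with $u\in U$ and $u'\in U'$. A path has at most four chords at any vertex. So at most $12|U|+4|U'|$ of these chords lie on $P$, $Q$, $W(u)$ or $W'(u')$. Choose a chord $uu'$ that lies on none of them.

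Whether or not $uu'\in G$, this chord gives an arc from some node of $u$ to some node of $u'$. We can reach the tail of this arc from $S$ using chords of $W(u)$, and continue from its head to $T$ using chords of $W'(u')$. The result is the required trail. ∎

*Proof of Lemma 4.1.* Let $C=(x_0,\dots,x_{k-1})$. For a position $a$ and $0\le j\le k$, let $\delta_a(j)$ be the length of a shortest path from $x_a$ to $x_{a+j}$ using only the first $j$ arcs of $C$ after position $a$. Then
$$\delta_a(0)=0,\qquad \delta_a(j+1)\le\delta_a(j)+1 .$$

Let $j_a$ be the least $j$ with $\delta_a(j)=2K-1$, and fix a corresponding shortest path $P_a$. It has $K$ nodes of each sign. It is a trail, since its arcs belong to $C$. Define $\lambda(a)$ to be the level $\beta$ of its node set. If there is no such $j$, put $j_a=\infty$ and $\lambda(a)=0$. These definitions do not depend on $X$.

Now let $\lambda(b)\ge\lambda(a)$ and put $G=X\triangle C[a,b]$. The degree sequence of $G$ is $\mathbf d+\chi(x_b)-\chi(x_a)$. So $G$ is a near-realization, and flipping any trail of $\vec G$ from $x_b$ to $x_a$ turns it into a realization. In $\vec G$, the segment $C[a,b]$ is reversed, while $C[b,a]$ keeps its direction. There are three cases.

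1. If $C[b,a]$ has fewer than $j_b$ arcs, it contains a trail from $x_b$ to $x_a$ of length less than $2K$.
2. If $C[a,b]$ has fewer than $j_a$ arcs, its reverse contains such a trail.
3. Otherwise $P_b$ lies in $C[b,a]$ and $P_a$ lies in $C[a,b]$, so they have no chord in common. In $\vec G$, the path $P_b$ starts at $x_b$, and the reverse of $P_a$ ends at $x_a$. Lemma 6.1 gives a trail from $x_b$ to $x_a$ of length at most $5K$.

In every case $G$ is within distance $5K=L_0$ of $\mathbb G$. ∎

## 7. Subgraph-closed classes and Erdős–Rényi forbidden graphs

*Proof of Theorem 1.3.* If $K_{t,t}\notin\mathcal C$, then no member of $\mathcal C$ contains $K_{t,t}$. So (1) implies (3) by Theorem 1.2. Clearly (3) implies (2).

Suppose that (1) fails. Then $\mathcal C$ contains all bipartite graphs. Given $h$, take $|V_1|=|V_2|=k$ with $2k>h$. Forbid all pairs between $V_1$ and $V_2$ except the edges of one Hamilton cycle.

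In the bipartite model, prescribe degree 1 everywhere. The only realizations are the two perfect matchings of the cycle.

In the simple model, prescribe degree $k$ on $V_1$ and degree 1 on $V_2$. The degree sum on $V_1$ is $k^2=k(k-1)+k$. This forces $V_1$ to be a clique and every vertex of $V_2$ to have its neighbour in $V_1$. Again there are exactly two realizations.

In both models the two realizations differ in $2k>h$ chords, so (2) fails. ∎

Theorem 1.2 also covers random structural zeros. The degrees and the weights may be chosen after the forbidden graph is revealed.

**Corollary 7.1.** *Fix $\alpha>0$, and forbid each potential edge independently with probability at most $n^{-\alpha}$. Put $t=\lfloor2/\alpha\rfloor+1$. With probability $1-o(1)$, the chain $\mathfrak M_{12t}$ mixes in time polynomial in $n$ and $R$, simultaneously for all realizable degree sequences and all weights in $[1,R]$.*

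*Proof.* The expected number of copies of $K_{t,t}$ in $\mathcal F$ is at most $n^{2t-\alpha t^2}=o(1)$. ∎

Prescribing an edge is equivalent to forbidding it and lowering the degrees of its ends. Hence Theorem 1.2 also applies to the realizations containing any given $K_{t,t}$-free graph, such as a fixed spanning tree or Hamilton cycle.

## 8. Comparing the results

Theorem 1.2 removes every assumption on the degrees from parts (A)–(D) of Theorem 1.1. It also applies to sequences that are not P-stable, such as the half-graph-like sequences of [6]. The stability approach requires all small perturbations of $\mathbf d$ to have few realizations. Our paths avoid this requirement by visiting only those near-realizations that are close to $\mathbb G$.

For the uniform distribution without forbidden edges, our exponents are much larger than those in [11] and [21], and we have not tried to optimize them. The gain is in generality: weights and forbidden edges are allowed, and one argument treats all three graph models.

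For bipartite graphs, the annealing algorithms of [17, 2] sample in polynomial time, and [17] permits an arbitrary forbidden graph. They work with auxiliary states and estimated weights, and give no bound for the swap chain. Indeed, that chain can be irreducible and still exponentially slow when $\mathcal F$ contains large bicliques; see [4].

Finally, a polynomial dependence on $R$ cannot be avoided. In the bipartite model with all degrees 1 and nothing forbidden, give weight $R$ to the edges of a Hamilton cycle of length $n>h$, and weight 1 to all other chords. Each perfect matching of this cycle has stationary probability at most $1/2$. The chain $\mathfrak M_h$ leaves it with probability at most $1/R$ in one step. Its mixing time is therefore at least a constant multiple of $R$.
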